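\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}{Definition}[section]
\DeclareMathOperator{\GL}{GL}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\m}{\mathfrak m}
\title{Subgroup separability in finitely presented soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that a finitely presented soluble group is either polycyclic or virtually a strictly ascending HNN extension of a finitely generated group, so that it is subgroup separable only when it is polycyclic.
\end{abstract}

\section{Introduction}

Mal'cev proved in \cite{Mal} that every subgroup of a polycyclic group is an intersection of subgroups of finite index, and Jeanes and Wilson \cite{JW} proved that no other finitely generated soluble group has this property. A group is called \emph{subgroup separable}, or LERF, if the property holds for its finitely generated subgroups. This weaker condition admits further soluble examples, such as $\mathbb Z\wr\mathbb Z$ and the free metabelian group of rank 2 (see \cite{Ali}), but these are not finitely presented. Here we settle the question whether a finitely presented example exists.

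\begin{Thm}
Let $G$ be a finitely presented soluble group which is not polycyclic. Then $G$ has a subgroup of finite index which maps onto a non-polycyclic metabelian group and is a strictly ascending HNN extension of a finitely generated group. In particular, a finitely presented soluble group is subgroup separable if and only if it is polycyclic.
\end{Thm}

(An HNN extension is \emph{strictly ascending} if the stable letter conjugates the base group onto a proper subgroup of itself.) Button studied these extensions in \cite{But} as obstructions to subgroup separability. He asked whether a finitely generated soluble group which is not subgroup separable must contain one with finitely generated base, and Alibabaei \cite{Ali} showed that it need not. By the Theorem, the answer is positive for finitely presented groups, and the extension can even be found with finite index.

For metabelian $G$ the Theorem follows quickly from work of Bieri and Strebel \cite{BS78}. The difficulty in general is that the metabelian quotients of the subgroups of finite index in a soluble group may all be polycyclic when the group itself is not. For example, let $u$ act on $B=\mathbb Z^2$ by the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and put
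\[
W=\Fp B\rtimes (B\rtimes\langle u\rangle).
\]
If $H$ has finite index in $W$, then $H'$ projects onto a subgroup of finite index in $B$, and $\Fp B$ is a Noetherian module for that subgroup. So $H'$ is finitely generated. The group $W$ is not finitely presented; indeed, Brookes, Roseblade and Wilson \cite{BRW} have shown that finitely presented abelian-by-polycyclic groups are virtually metanilpotent. But a quotient of a finitely presented soluble group need not be finitely presented \cite{Abe}, and we have to exclude groups like $W$ as quotients.

We do this by counting. If $H$ has index $n$ in a finitely presented soluble group, then an inequality of Wilson \cite{Wil} bounds the dimension of $H_1(H;\Fp)$ by a constant multiple of $n^{1/2}$. We show that any finitely generated soluble group which behaves like $W$ has subgroups of arbitrarily large index $n$ for which this dimension is at least a constant multiple of $n^{a/(2a-1)}$, for some prime $p$ and some integer $a\ge2$. The small margin between the two exponents comes from Dirichlet's unit theorem. The argument applies equally to the soluble quotients of any amenable group of type $\mathrm{FP}_2$, and we give it in that generality in Theorem \ref{general}.

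The structure theory in Section \ref{modules} rests on theorems of Hall and Roseblade. In substance it belongs to the theory of just non-polycyclic groups due to Groves \cite{Gro} and to Robinson and Wilson \cite{RW}. We derive what we need directly, because the count requires a particular maximal ideal as well as control over subgroups of finite index.

\section{Metabelian quotients and HNN extensions}\label{metabelian}

Modules are right modules, and $h(Q)$ denotes the Hirsch length of a polycyclic group $Q$. We shall often use the following facts. If $A$ is an abelian normal subgroup of a finitely generated group $E$ and $E/A$ is polycyclic, then $A$ is a finitely generated $\mathbb Z[E/A]$-module, because $E/A$ is finitely presented. By \cite{Hal54} this module is Noetherian.

We begin with a way of finding metabelian quotients.

\begin{lemma}\label{abelianaction}
Let $A$ be an abelian normal subgroup of a group $E$. Suppose that $E/A$ is polycyclic, that $A$ is not finitely generated as a group, and that $E/C_E(A)$ is virtually abelian. Then $E$ has a subgroup $H$ of finite index for which $H/H''$ is not polycyclic.
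\end{lemma}

\begin{proof}
Choose $H\ge C_E(A)$ of finite index with $H/C_E(A)$ abelian, and put $K=H'A$. Then $A$ is central in $K$, and so $A\cap K'$ is a homomorphic image of $H_2(K/A;\mathbb Z)$. The latter group is finitely generated, since $K/A$ is polycyclic. As $H''\le K'$, the group $A\cap H''$ is finitely generated too. Hence the subgroup $A/(A\cap H'')$ of $H/H''$ is not finitely generated.
\end{proof}

The next lemma is also a consequence of the results of Bieri and Groves \cite{BG}, but a direct argument is short.

\begin{lemma}\label{character}
A finitely generated metabelian group $M$ which is not polycyclic has a homomorphism onto $\mathbb Z$ whose kernel is not finitely generated.
\end{lemma}

\begin{proof}
Put $\Gamma=M/M'$. The $\mathbb Z\Gamma$-module $M'$ has a finite filtration with factors of the form $\mathbb Z\Gamma/P$, where $P$ is prime. One of these factors, $R$ say, is not finitely generated as an abelian group. The ring $R$ is generated by the images of finitely many elements of $\Gamma$, and so one such image $x$ is not integral over the prime ring.

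Thus $x$ is either transcendental over the prime field, or an algebraic number which is not an algebraic integer. In both cases the field generated by $x$ has a discrete valuation which is negative at $x$. The field of fractions of $R$ is a finitely generated extension of this field, so the valuation extends to a discrete valuation $v$ of it. Now $v$ defines a homomorphism from $\Gamma$, and so from $M$, onto an infinite cyclic group. Let $N$ be its kernel in $M$.

If $N$ were finitely generated, then $M'$ would be a Noetherian $\mathbb Z[N/M']$-module, and so would its section $R$. Since $v$ is non-negative on the image of $\mathbb Z[N/M']$, it would then be bounded below on $R$. But $R$ contains all powers of $x$.
\end{proof}

Recall that finitely presented groups are of type $\mathrm{FP}_2$, and that this property passes to subgroups of finite index.

\begin{prop}\label{hnn}
Let $H$ be a group of type $\mathrm{FP}_2$ with no non-abelian free subgroup. If $H/H''$ is not polycyclic, then $H$ is a strictly ascending HNN extension of a finitely generated group.
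\end{prop}

\begin{proof}
By Lemma \ref{character}, $H$ has a normal subgroup $N$ which is not finitely generated and for which $H/N$ is infinite cyclic. By Theorem A of \cite{BS78}, $H$ is an HNN extension whose base group $K$ is a finitely generated subgroup of $N$ and whose stable letter $t$ generates $H$ modulo $N$. If both associated subgroups were proper in $K$, then $H$ would contain a non-abelian free group. Replacing $t$ by $t^{-1}$ if necessary, we therefore have $K^t\le K$. Equality would give $N=K$, so the inclusion is proper.
\end{proof}

It is convenient to have a name for the groups which these arguments do not reach.

\begin{defin}\label{exceptional}
A finitely generated soluble group $S$ is \emph{exceptional} if it is not polycyclic, but $H/H''$ is polycyclic for every subgroup $H$ of finite index in $S$.
\end{defin}

The group $W$ of the Introduction is an example. If $S$ is exceptional, then so is every non-polycyclic quotient of a subgroup of finite index in $S$.

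\section{Modules for polycyclic groups}\label{modules}

\subsection{The results to be used}

We need two classical theorems. The first is due to Hall \cite{Hal59}, and the second is the Lie--Kolchin--Mal'cev theorem (see \cite[Chapter 15]{Rob} for both).

\begin{enumerate}
\item[(H)] A finitely generated module $A$ for the integral group ring of a polycyclic group has a free abelian subgroup $F$ such that $A/F$ is a torsion group involving only finitely many primes.
\item[(M)] A soluble linear group over a field has a normal subgroup of finite index whose derived subgroup is unipotent. In particular, the group is virtually abelian if it is irreducible, or if it is torsion-free and the field has positive characteristic.
\end{enumerate}

We also need four theorems of Roseblade. In them, $p$ is a prime, $Q$ is a polycyclic group, and $D$ is a free abelian normal subgroup of $Q$, so that $Q$ acts on the ring $\Fp D$ by conjugation.

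\begin{enumerate}
\item[(R1)] Every simple $\Fp Q$-module is finite.
\item[(R2)] If $A$ is a finitely generated $\Fp Q$-module, then there are a free $\Fp D$-submodule $F$ of $A$ and a non-zero $\lambda\in\Fp D$ such that each element of $A/F$ is annihilated by a product of $Q$-conjugates of $\lambda$.
\item[(R3)] Suppose that $D\ne1$ and that every subgroup of finite index in $Q$ acts irreducibly on $D\otimes\mathbb Q$. Then for each non-zero $\lambda\in\Fp D$ there is a maximal ideal of $\Fp D$ containing no $Q$-conjugate of $\lambda$.
\item[(R4)] Suppose that every non-trivial element of $D$ has infinitely many $Q$-conjugates. If $P$ is a prime ideal of $\Fp D$ with only finitely many $Q$-conjugates, and $D\cap(1+P)=1$, then $P=0$.
\end{enumerate}

The first three are cases of Theorems A, C and E of \cite{Ros73}; there is an account of them in Chapter 12 of \cite{Pas}. The last is a case of Theorem D of \cite{Ros78}.

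\subsection{The choice of a module}\label{choice}

For the rest of this section, $S$ is an exceptional group.

\begin{lemma}\label{charp}
For some prime $p$, there is a quotient $E$ of $S$ with an infinite elementary abelian normal $p$-subgroup $A$ such that $E/A$ is polycyclic.
\end{lemma}

\begin{proof}
Since $S$ is finitely generated and polycyclic groups are finitely presented, Zorn's lemma provides a non-polycyclic quotient $E$ of $S$ all of whose proper quotients are polycyclic. No non-trivial abelian normal subgroup of $E$ is finitely generated as a group. Let $X$ be such a subgroup. If $X$ has elements of prime order $p$, we take for $A$ the subgroup which they generate.

Suppose instead that $X$ is torsion-free, and write it additively. Choose $F\le X$ as in (H) and a prime $s$ which is not involved in $X/F$. Then $F/sF\cong X/sX$, and this group is finite because $E/sX$ is polycyclic. Thus $X\otimes\mathbb Q$ has finite dimension. Let $V$ be a minimal non-zero $E$-invariant subspace of it, and put $Y=X\cap V$. Then $Y$ is a non-trivial abelian normal subgroup of $E$, and $E/C_E(Y)$ is an irreducible soluble subgroup of $\GL(V)$. By (M) and Lemma \ref{abelianaction}, $E$ is not exceptional. This is a contradiction.
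\end{proof}

Fix such a prime $p$. By a \emph{pair} $(E,A)$ we shall mean a quotient $E$ of a subgroup of finite index in $S$, together with an infinite elementary abelian normal $p$-subgroup $A$ for which $E/A$ is polycyclic. The \emph{acting group} of the pair is $Q=E/C_E(A)$. It is polycyclic, and $A$ is a Noetherian $\Fp Q$-module. By Lemma \ref{abelianaction}, the acting group is never virtually abelian. We call a pair \emph{minimal} if $h(Q)$ is as small as possible.

\begin{lemma}\label{faithful}
Let $(E,A)$ be a minimal pair with acting group $Q$. Let $Q_1$ be a torsion-free subgroup of finite index in $Q$, with inverse image $E_1$ in $E$. Suppose that $A_0\le A_1$ are $\Fp Q_1$-submodules of $A$ with $A/A_1$ finite and $A_1/A_0$ infinite. Then $Q_1$ acts faithfully on $A_1/A_0$, and $(E_1/A_0,A_1/A_0)$ is a minimal pair with acting group $Q_1$.
\end{lemma}

\begin{proof}
The group $E_1/A_1$ is polycyclic, so $(E_1/A_0,A_1/A_0)$ is a pair. Its acting group is $Q_1/N$, where $N$ is the kernel of the action of $Q_1$ on $A_1/A_0$. By minimality $h(N)=0$, and therefore $N=1$.
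\end{proof}

We use this lemma to adjust a minimal pair $(E,A)$ in three steps. First we pass to a subgroup of finite index to make $Q$ torsion-free.

Next we consider the non-trivial abelian subgroups of $Q$ whose normalizers have finite index; the last non-trivial term of the derived series is one of them. Among them we choose a subgroup $B$ of least rank, and we call this rank $a$. We replace $Q$ by the normalizer of $B$ if $a\ge2$, and by the centralizer of $B$ if $a=1$.

Finally we factor out a submodule of $A$ which is maximal subject to having infinite index.

The resulting pair, still called $(E,A)$, is minimal. Its acting group $Q$ is torsion-free and has $B\cong\mathbb Z^a$ as a normal subgroup. Moreover:
\begin{enumerate}
\item[a)] every non-zero $\Fp Q$-submodule of $A$ has finite index;
\item[b)] every subgroup of finite index in $Q$ acts irreducibly on $B\otimes\mathbb Q$;
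\item[c)] either $a=1$ and $B$ is central in $Q$, or $a\ge2$ and every non-trivial element of $Q$ has infinitely many conjugates.
\end{enumerate}
Properties b) and c) follow from the choice of $a$. A proper non-zero subspace contradicting b) would meet $B$ in a subgroup of smaller rank with normalizer of finite index. A non-trivial element with finitely many conjugates would generate such a subgroup of rank 1.

\subsection{The structure of the acting group}

We keep the pair just constructed.

\begin{lemma}\label{torsionfree}
Let $D$ be an abelian normal subgroup of $Q$, and suppose that $D=B$ if $a=1$. Then $A$ is torsion-free as an $\Fp D$-module.
\end{lemma}

\begin{proof}
Choose an ideal $P$ of $\Fp D$ which is maximal among the annihilators of non-zero elements of $A$. It is prime, and we have to show that it is zero. Let $T\ge D$ be the stabilizer of $P$ in $Q$, and put $A(P)=\{x\in A: xP=0\}$. This is a non-zero $\Fp T$-module, each of whose non-zero elements has annihilator exactly $P$. Also $A(P)q=A(P^q)$ for $q\in Q$.

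The sum of the groups $A(P^q)$, taken over the distinct conjugates of $P$, is direct. For suppose that $x_1+\dots+x_k=0$, where $0\neq x_i\in A(P_i)$ and $P_1,\dots,P_k$ are distinct conjugates. Then $k\ge2$ and $P_2\cdots P_k$ annihilates $x_1$. So the prime $P_1$ contains some other $P_i$, contrary to the maximality of $P_i$. Thus
\[
A_1=\bigoplus_{Tq\in T\backslash Q}A(P)q
\]
is a non-zero $\Fp Q$-submodule of $A$, and by a) it has finite index.

We claim that $T$ has finite index in $Q$. If $A(P)$ has a proper non-zero $\Fp T$-submodule $M$, then $\bigoplus Mq$ has finite index in $A_1$ by a), and so there are only finitely many summands. Otherwise $A(P)$ is finite, by (R1). Then $P$ has finite index in $\Fp D$, and the claim follows because a finitely generated ring has only finitely many ideals of a given finite index.

It follows that $A(P)$ is infinite. Apply Lemma \ref{faithful} with $Q_1=T$, taking for $A_0$ the sum of the summands other than $A(P)$. We find that $T$ acts faithfully on $A(P)$, and hence that $D\cap(1+P)=1$. If $a\ge2$, then $P=0$ by c) and (R4). If $a=1$, then $D$ is infinite cyclic and embeds in $\Fp D/P$. Every proper quotient of the ring $\Fp D$ is then finite, and so again $P=0$.
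\end{proof}

\begin{prop}\label{structure}
The pair $(E,A)$ has the following properties.
\begin{enumerate}[(i)]
\item There are a maximal ideal $\m$ of $\Fp B$ and an integer $r\ge1$ such that
\[
A/A\m^k\cong(\Fp B/\m^k)^r\qquad\text{for all }k\ge1.
\]
\item We have $a\ge2$ and $h(Q)\le 2a-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $F$ and $\lambda$ as in (R2), with $D=B$. Since $A$ is torsion-free over $\Fp B$, the free module $F$ is not zero. By b) and (R3), there is a maximal ideal $\m$ containing no conjugate of $\lambda$. Then $F$ and $A$ have the same localization at $\m$, so that $A/A\m^k\cong F/F\m^k$ for all $k$.

It remains to see that the rank $r$ of $F$ is finite. The ideal $\m$ has finite index in $\Fp B$ and so has finitely many conjugates. Their intersection $I$ is a non-zero $Q$-invariant ideal. Hence $AI$ is a non-zero $\Fp Q$-submodule of $A$, and it has finite index by a). So $F/F\m\cong A/A\m$ is finite.
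\smallskip

(ii) Let $C=C_Q(B)$, and let $K$ be the field of fractions of $\Fp B$. The module $A$ embeds in $A\otimes_{\Fp B}K$, which has dimension $r$ over $K$. The group $C$ acts on this space faithfully and $K$-linearly. As $C$ is torsion-free, it is virtually abelian by (M). But $Q$ is not virtually abelian, so $C\ne Q$, and c) shows that $a\ge2$.

Choose $e\ge1$ so that the subgroup $D=C^e$ generated by the $e$-th powers is abelian. It has finite index in $C$, is normal in $Q$, and contains $B^e$. By Lemma \ref{torsionfree}, $A$ contains a copy of $\Fp D$, and this is a free $\Fp[B^e]$-module of rank $|D:B^e|$. On the other hand, $A$ has finite rank $r|B:B^e|$ over $\Fp[B^e]$. Therefore $|D:B^e|$ is finite, and
\begin{equation}\label{eq:centralizer}
h(C)=a.
\end{equation}

The group $Q/C$ acts faithfully and irreducibly on $B\otimes\mathbb Q$, and so by (M) it has an abelian subgroup $U$ of finite index. By b), $U$ also acts irreducibly. Hence the $\mathbb Q$-algebra of endomorphisms which it generates is a number field of degree $a$. The elements of $U$ are automorphisms of the lattice $B$, so they are units of the ring of integers of this field. Dirichlet's unit theorem now gives $h(Q/C)=h(U)\le a-1$. Together with \eqref{eq:centralizer}, this proves (ii).
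\end{proof}

\section{Homology of subgroups of finite index}\label{homology}

For a group $H$ we write $d_p(H)$ for the dimension of $H_1(H;\Fp)$. In this section we bound it from below in exceptional groups, and from above in amenable groups of type $\mathrm{FP}_2$.

\begin{prop}\label{lower}
Let $S$ be an exceptional group. Then there are a prime $p$, an integer $a\ge2$, constants $c_1,c_2>0$ and subgroups $S_1,S_2,\dots$ of $S$ such that
\[
|S:S_n|\le c_1\,p^{(2a-1)n}\qquad\text{and}\qquad d_p(S_n)\ge \frac{p^{an}}{a!}-c_2
\]
for all $n$. In particular, $d_p(S_n)^2/|S:S_n|$ tends to infinity.
\end{prop}

\begin{proof}
Let $p$, $(E,A)$, $Q$, $B$ and $a$ be as in Section \ref{choice}, and let $\m$ be the ideal of Proposition \ref{structure}. It has finitely many conjugates, and the groups $A/A\m$ and $\m/\m^2$ are finite. So there is a subgroup $Q_0$ of finite index in $Q$ which stabilizes $\m$ and acts trivially on both these groups. We may also arrange that $Q_0$ has a subnormal series with infinite cyclic factors. The length of this series is $h(Q)\le2a-1$.

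For each $i\ge0$, multiplication induces a $Q_0$-equivariant surjection
\[
(A/A\m)\otimes_{\Fp}(\m/\m^2)^{\otimes i}\longrightarrow A\m^i/A\m^{i+1}.
\]
So $Q_0$ acts trivially on each factor $A\m^i/A\m^{i+1}$. Put $V_n=A/A\m^{p^n}$. If $q\in Q_0$, then
\[
q^{p^n}-1=(q-1)^{p^n}
\]
annihilates $V_n$. Let $Q_n$ be the kernel of the action of $Q_0$ on $V_n$. Then $Q_0/Q_n$ has exponent dividing $p^n$ and has a series with at most $2a-1$ cyclic factors. Hence
\begin{equation}\label{eq:index}
|Q_0:Q_n|\le p^{(2a-1)n}.
\end{equation}

The localization of $\Fp B$ at $\m$ is a regular local ring of dimension $a$, and so $\Fp B/\m^k$ has length $\binom{k+a-1}{a}\ge k^a/a!$. By Proposition \ref{structure}(i),
\begin{equation}\label{eq:dimension}
\dim_{\Fp}V_n\ge p^{an}/a!\,.
\end{equation}

Let $E_n$ be the inverse image of $Q_n$ in $E$. It contains $A$, and $E_n/A\m^{p^n}$ is a central extension of $V_n$ by $E_n/A$. There is therefore an exact sequence
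\begin{equation}\label{eq:fiveterm}
H_2(E_n/A;\Fp)\longrightarrow V_n\longrightarrow H_1(E_n/A\m^{p^n};\Fp).
\end{equation}
Suppose that the polycyclic group $E/A$ has a subnormal series with $\ell$ cyclic factors. Then so does each of its subgroups, and each of them consequently has a presentation with at most $1+2+\dots+\ell\le\ell^2$ relators. Thus the first term of \eqref{eq:fiveterm} has dimension at most $\ell^2$, whatever the value of $n$. From \eqref{eq:dimension} we obtain $d_p(E_n)\ge p^{an}/a!-\ell^2$.

Finally, $E$ is a quotient of a subgroup $S^*$ of finite index in $S$. Let $S_n$ be the inverse image of $E_n$ in $S^*$. Then $d_p(S_n)\ge d_p(E_n)$ and $|S:S_n|=|S:S^*|\,|Q:Q_n|$. In view of \eqref{eq:index}, we can take $c_1=|S:S^*|\,|Q:Q_0|$ and $c_2=\ell^2$.
\end{proof}

The upper bound depends on the Golod--Shafarevich inequality, in the following form.

\begin{thm}[Wilson, Ershov]\label{GS}
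Let $H$ be a finitely generated amenable group with $d=d_p(H)\ge3$, and let $\widehat H$ be its pro-$p$ completion. Then $\dim H^2(\widehat H;\Fp)\ge d^2/4$.
\end{thm}

Here $\dim H^2(\widehat H;\Fp)$ is the number of relators in a minimal pro-$p$ presentation of $\widehat H$. For soluble groups the inequality is due to Wilson \cite{Wil}, and this case is enough for the Theorem of the Introduction. In general, if the inequality fails then $H$ is a Golod--Shafarevich group. Ershov \cite{Ers} has shown that such a group has an infinite quotient with property (T), and so is not amenable; see also the survey \cite{ErsS}.

The deduction of the next proposition follows Wilson \cite{Wil}.

\begin{prop}\label{upper}
Let $G$ be an amenable group of type $\mathrm{FP}_2$. There is a constant $c$ such that $d_p(H)^2\le c\,|G:H|$ for all primes $p$ and all subgroups $H$ of finite index.
\end{prop}

\begin{proof}
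Take a free $\mathbb ZG$-resolution of $\mathbb Z$ whose term in degree 2 has finite rank $\rho\ge1$. Restricting it to $H$, we see that $\dim H^2(H;\Fp)\le\rho\,|G:H|$.

The natural map $H^2(\widehat H;\Fp)\to H^2(H;\Fp)$ is injective. Indeed, a class in its kernel is represented by a pro-$p$ central extension of $\Fp$ by $\widehat H$ to which the map $H\to\widehat H$ lifts. The lift extends continuously to $\widehat H$ and splits the extension.

By Theorem \ref{GS}, either $d_p(H)\le2$ or $d_p(H)^2\le4\rho\,|G:H|$. So $c=4\rho$ will serve.
\end{proof}

\section{Proof of the Theorem}\label{proof}

We first combine the two bounds.

\begin{thm}\label{general}
Let $G$ be an amenable group of type $\mathrm{FP}_2$, and let $S$ be a soluble quotient of $G$ which is not polycyclic. Then $S$ has a subgroup $L$ of finite index for which $L/L''$ is not polycyclic. The inverse image of $L$ in $G$ is a strictly ascending HNN extension of a finitely generated group, and $G$ is not subgroup separable.
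\end{thm}

\begin{proof}
The group $G$, and hence $S$, is finitely generated. Suppose that $S$ is exceptional. Let $S_n$ be the subgroups given by Proposition \ref{lower}, and let $G_n$ be their inverse images in $G$. Then $|G:G_n|=|S:S_n|$ and $d_p(G_n)\ge d_p(S_n)$. So $d_p(G_n)^2/|G:G_n|$ is unbounded, contrary to Proposition \ref{upper}.

Thus $S$ is not exceptional, and the subgroup $L$ exists. Its inverse image $H$ is of type $\mathrm{FP}_2$ and, being amenable, has no non-abelian free subgroup. Also $H/H''$ maps onto $L/L''$. By Proposition \ref{hnn}, $H$ is an HNN extension with a finitely generated base group $K$ and a stable letter $t$ for which $K^t$ is a proper subgroup of $K$.

In a finite quotient of $G$, the images of $K^t$ and $K$ have the same order and one contains the other, so they coincide. Every subgroup of finite index which contains $K^t$ therefore contains $K$. Since $K^t$ is finitely generated, $G$ is not subgroup separable. (This last observation is due to Blass and Neumann \cite{BN}.)
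\end{proof}

A finitely presented soluble group is amenable and of type $\mathrm{FP}_2$. The Theorem of the Introduction is therefore the case $S=G$ of Theorem \ref{general}, together with Mal'cev's result that polycyclic groups are subgroup separable.

We close with two consequences. The first collects the characterizations of polycyclic groups which the Theorem provides.

\begin{cor}
For a finitely presented soluble group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is polycyclic;
\item $G$ is subgroup separable;
\item no finitely generated subgroup of $G$ is conjugate to a proper subgroup of itself;
\item every subgroup of finite index in $G$ has finitely generated derived subgroup.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (i) implies (ii) by \cite{Mal}, and it implies (iii) and (iv) by the maximal condition on subgroups. If (i) fails, then the Theorem shows that the other three fail as well.
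\end{proof}

The second concerns \emph{just non-polycyclic} groups, that is, soluble groups which are not polycyclic but whose proper quotients all are.

\begin{cor}
Every just non-polycyclic quotient $S$ of an amenable group $G$ of type $\mathrm{FP}_2$ is virtually metabelian and finitely presented.
\end{cor}

\begin{proof}
Take $L$ as in Theorem \ref{general}, and let $N$ be its normal core in $S$. Then $N''$ is normal in $S$, and $S/N''$ is not polycyclic because $N''\le L''$. Hence $N''=1$. Now $N$ is a metabelian quotient of a group of type $\mathrm{FP}_2$ with no non-abelian free subgroup, namely its inverse image in $G$. Bieri and Strebel \cite{BS80} have proved that every such quotient is finitely presented. As $N$ has finite index in $S$, the group $S$ is finitely presented too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} H. Abels, \emph{An example of a finitely presented solvable group}, Homological group theory (Durham, 1977), London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979, 205--211.

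\bibitem{Ali} K. Alibabaei, \emph{On the profinite topology on solvable groups}, J. Group Theory, doi:10.1515/jgth-2016-0048.

\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem{BS78} R. Bieri and R. Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem{BS80} R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem{BN} A. Blass and P. M. Neumann, \emph{An application of universal algebra in group theory}, Michigan Math. J. \textbf{21} (1974), 167--169.

\bibitem{BRW} C. J. B. Brookes, J. E. Roseblade and J. S. Wilson, \emph{Exterior powers of modules for group rings of polycyclic groups}, J. London Math. Soc. (2) \textbf{56} (1997), 231--244.

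\bibitem{But} J. O. Button, \emph{Strictly ascending HNN extensions in soluble groups}, arXiv:1004.0197.

\bibitem{Ers} M. Ershov, \emph{Kazhdan quotients of Golod--Shafarevich groups}, with appendices by A. Jaikin-Zapirain, Proc. London Math. Soc. (3) \textbf{102} (2011), 599--636.

\bibitem{ErsS} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. \textbf{22} (2012), 1230001.

\bibitem{Gro} J. R. J. Groves, \emph{Soluble groups with every proper quotient polycyclic}, Illinois J. Math. \textbf{22} (1978), 90--95.

\bibitem{Hal54} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{Hal59} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem{JW} S. C. Jeanes and J. S. Wilson, \emph{On finitely generated groups with many profinite-closed subgroups}, Arch. Math. (Basel) \textbf{31} (1978), 120--122.

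\bibitem{Mal} A. I. Mal'cev, \emph{On homomorphisms onto finite groups}, Ivanov. Gos. Ped. Inst. Uchen. Zap. \textbf{18} (1958), 49--60.

\bibitem{Pas} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, New York, 1977.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, New York, 1996.

\bibitem{RW} D. J. S. Robinson and J. S. Wilson, \emph{Soluble groups with many polycyclic quotients}, Proc. London Math. Soc. (3) \textbf{48} (1984), 193--229.

\bibitem{Ros73} J. E. Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra \textbf{3} (1973), 307--328.

\bibitem{Ros78} J. E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978), 385--447.

\bibitem{Wil} J. S. Wilson, \emph{Finite presentations of pro-$p$ groups and discrete groups}, Invent. Math. \textbf{105} (1991), 177--183.

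\end{thebibliography}
\end{document}
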